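\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\Vf}{\mathsf{V}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\Bbar}{\overline{B}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[The optimal number of point sources]{The optimal number of point sources for recovering space and time dependent coefficients of a hyperbolic PDE}
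\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recovery, up to gauge, of the space and time dependent lower order coefficients of a wave operator in $d\ge2$ space dimensions, from the final time response to finitely many point sources fired at varying times. We prove that Lipschitz stability holds, with no auxiliary data, exactly when the sources are diverse. This answers a question of Krishnan, Rakesh and Senapati. We also prove that the least number of sources giving uniqueness is $d$ when $d$ is even and $d+1$ when $d$ is odd.
\end{abstract}
\maketitle

\section{Introduction and main results}

We fix a dimension $d\ge2$ and a time $T>0$, and put $\nu=(d-1)/2$. We write $B=\{x\in\R^d:|x|<1\}$ and $K=\Bbar\times[0,T]$. A triple $(a,b,c)$ of real functions $a,c$ and a real vector field $b=(b^1,\dots,b^d)$ on $\R^d\times\R$ is \emph{admissible} if it is smooth and supported in $K$. For the 1-form $\eta=a\,\d t+b\cdot\d x$ we use the Minkowski operations $\dv\eta=a_t-\nabla\cdot b$ and $\langle\eta,\eta'\rangle=aa'-b\cdot b'$. The operator we study is
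\[
\Lc=\Lc_{\eta,c}=(\pa_t-a)^2-(\nabla-b)^2+c=\Box+\Mc,
\]
where
\[
\Mc=-2\langle\eta,\d\,\cdot\,\rangle+q,\qquad q=c-\dv\eta+\langle\eta,\eta\rangle .
\]

For $\xi\in\R^d\setminus\Bbar$ and $\tau\in\R$, let $V(x,t;\xi,\tau)$ and $U(x,t;\xi,\tau)$ vanish for $t<\tau$ and solve
\[
\Lc V=2(2\pi)^\nu\,\delta(x-\xi)\,\delta(t-\tau),\qquad
\Lc U=2(2\pi)^\nu\,\delta(x-\xi)\,\frac{(t-\tau)_+^{\nu-1}}{\Gamma(\nu)} .
\]
Since $U$ is the integral of order $\nu$ of $V$ in $\tau$, each of the two families determines the other. Let $U_0,V_0$ be the solutions for $\Lc=\Box$. For a finite set $E\subset\R^d\setminus\Bbar$, the forward map is
\[
\Fc_E:(a,b,c)\mapsto\big[U-U_0,\,(U-U_0)_t,\,V-V_0,\,(V-V_0)_t\big](\cdot,T;\xi,\tau)\big|_{\xi\in E,\ \tau\le T}.
\]
Two triples have the same image exactly when their waves $V$ agree on $t>T$ for all $\xi\in E$ and all $\tau$. Because of the gauge identity
\begin{equation}\label{gauge}
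e^\phi\Lc_{\eta,c}\,e^{-\phi}=\Lc_{\eta+\d\phi,c},
\end{equation}
only $\d\eta$ and $c$ can be recovered. We ask which sets $E$ determine them with Lipschitz stability, and how small $E$ can be.

Krishnan, Rakesh and Senapati \cite{KRS2} introduced this problem for $d=3$, after treating plane wave sources in \cite{KRS1}. Their method builds on \cite{BK,RS,MPS}. They use four sources which lie outside $(T+1)\Bbar$ and satisfy a spanning condition on that ball. Their uniqueness theorem assumes two integral relations between the coefficients. Their stability theorem \cite[Theorem 1.7]{KRS2} uses, besides $\Fc_E$, the traces on $t=T$ of the forward solution of $\Box\psi=c-\dv\eta$, and they leave open whether these traces can be dropped. The same auxiliary data appear in \cite{KRS1}.

More recently, Filippas and Oksanen \cite{FO} proved Lipschitz stability for the zeroth order coefficient, using spherical waves on Lorentzian manifolds foliated by null cones. Oksanen, Rakesh and Salo \cite{ORS} used delayed plane waves to prove uniqueness for Lorentzian metrics when one of the two is near the Minkowski metric. These results do not concern an unknown $\eta$, and we know of no earlier work that determines the number of sources needed.

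To state our results we need some notation. Given $\xi$, put
\[
r=|x-\xi|,\quad \theta=\frac{x-\xi}{r},\quad s=t-\tau-r,\quad L=L_\xi=\pa_t+\theta\cdot\nabla,\quad \Tc=L+\frac\nu r-\eta(L).
\]
Let $Q_{\xi,\tau}=\{s\ge0,\ t\le T\}$, with top $H_{\xi,\tau}$ (where $t=T$) and conical boundary $C_{\xi,\tau}$ (where $s=0$). For a smooth $h(x,t)$ and a distribution $F$ on $\R$,
\begin{equation}\label{prog}
\Lc\big(hF(s)\big)=2(\Tc h)F'(s)+(\Lc h)F(s),\qquad r>0 .
\end{equation}
The source of $U$ is chosen so that $U$ has a jump across the cone in every dimension.

\begin{proposition}\label{prop:forward}
For $r>0$ we have $U_0=u_0H(s)$, where $H$ is the Heaviside function and $u_0$ is smooth on $\{s\ge0,\ r>0\}$. For an admissible triple, $U-U_0=uH(s)$, where $u$ is a smooth function of $(x,t,\tau)$ on $\{s\ge0\}$ which vanishes for $t<\tau+|\xi|-1$ and solves $\Lc u=-\Mc u_0$. At $s=0$ there are Taylor expansions
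\[
u_0\sim\sum_{k\ge0}\alpha_k^0(x)\frac{s^k}{k!},\qquad u_0+u\sim\sum_{k\ge0}\alpha_k(x,t)\frac{s^k}{k!},
\]
in which $\alpha^0_0=r^{-\nu}$, $\alpha_k=\alpha^0_k$ for small $r$, and
\begin{equation}\label{transport}
\Tc\alpha_0=0,\qquad 2\Tc\alpha_{k+1}=-\Lc\alpha_k .
\end{equation}
If $\|[a,b,c]\|_{C^{2d+12}}\le M$, then the $C^2$ norm of $u$ on $\{s\ge0,\ t\le T,\ \tau\ge-1-|\xi|\}$ is bounded in terms of $d,T,\xi,M$.
\end{proposition}

In particular $r^\nu\alpha_0$ is the exponential of the integral of $\eta(L)$ along a ray, so it has a positive lower bound. Objects belonging to a second triple carry an acute accent, and a bar denotes a difference, as in $\bar u=u-\acute u$. We measure the difference of the data by
\[
\mc D(\xi,\tau)=\|\bar u\|^2_{H^2(H_{\xi,\tau})}+\|[\bar u_t,\bar u_\tau]\|^2_{H^1(H_{\xi,\tau})}+\|\bar u_{t\tau}\|^2_{L^2(H_{\xi,\tau})}.
\]
For $d=3$ the function $-u_\tau$ is the $v$ of \cite{KRS2}, so each of these terms occurs in their estimate. The following notion is also theirs, but we impose it on $\Bbar$ only.

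\begin{defn}
A finite set $E\subset\R^d\setminus\Bbar$ is \textbf{diverse} if the vectors $L_\xi(x)$, $\xi\in E$, span $\R^{d+1}$ for every $x\in\Bbar$.
\end{defn}

For example, the $d+1$ vertices of a large regular simplex centered at the origin are diverse. Our first theorem characterizes the sets which give Lipschitz stability.

\begin{theorem}[Stability]\label{thm:stab}
Let $E\subset\R^d\setminus\Bbar$ be finite and $M>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E$ is diverse.
\item[(b)] There is a constant $C$ such that any two admissible triples with $C^{2d+12}$ norms at most $M$ satisfy
\begin{equation}\label{lip}
\|[\d\eta-\d\acute\eta,\ c-\acute c]\|^2_{L^2}\le C\sum_{\xi\in E}\int_{-1-|\xi|}^{T+1-|\xi|}\mc D(\xi,\tau)\,\d\tau .
\end{equation}
\end{enumerate}
\end{theorem}

Thus the auxiliary data, the integral relations, the restriction to $d=3$ and the condition on $(T+1)\Bbar$ in \cite{KRS2} can all be removed. (The $\tau$ integrals in \cite{KRS2} are displayed without squares. The proofs there give the squared form, and that is the form we compare with.)

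A diverse set has at least $d+1$ points, which is the number of unknown functions modulo gauge. In even dimensions uniqueness needs fewer sources than this count suggests.

\begin{theorem}[Uniqueness in even dimensions]\label{thm:even}
Let $d$ be even, and suppose the affine hull of $E$ is either $\R^d$ or a hyperplane disjoint from $\Bbar$. If two admissible triples have the same image under $\Fc_E$, then $\d\eta=\d\acute\eta$ and $c=\acute c$.
\end{theorem}

The next theorem shows that no further source can be saved, and that none can be saved in odd dimensions.

\begin{theorem}[Non-uniqueness]\label{thm:non}
Suppose that either
\begin{enumerate}
\item[(a)] $E$ lies in an affine subspace of dimension $d-2$, or
\item[(b)] $d$ is odd and $E$ has at most $d$ points.
\end{enumerate}
Then there are two admissible triples with the same image under $\Fc_E$ and with $(\d\eta,c)\ne(\d\acute\eta,\acute c)$.
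\end{theorem}

Together the three theorems give the optimal numbers.

\begin{corollary}
The least size of a set $E$ for which $\Fc_E$ determines $(\d\eta,c)$ is $2\lceil d/2\rceil$. The least size of a set for which \eqref{lip} holds is $d+1$.
\end{corollary}

In particular, four sources are necessary in $\R^3$. We do not decide uniqueness for every degenerate placement of the sources. The case of two sources in the plane on a line through $B$, for instance, is not covered.

Theorem \ref{thm:non}(b) is the hardest of the three. Its proof uses ideas from control theory: Coron's return method and the controllability of linearizations along generic trajectories \cite{C,So}, the symmetric product of Lewis and Murray \cite{LM}, and Gromov's inversion of underdetermined operators by differential operators \cite[Section 2.3]{G}. Gromov's idea was applied to the control of PDEs in \cite{CL}, and to hyperbolic systems, together with a Nash--Moser theorem, in \cite{ACO,Z}.

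Below, $|f|_1=|f|+|\nabla_{x,t}f|$, and $\cleq$ denotes an inequality up to a constant independent of $\sigma$ and $\tau$. Our positive results follow the scheme of \cite{KRS1,KRS2}, in which an estimate with weight $e^{2\sigma t}$ is integrated over $\tau$. We use the following variant of the weighted estimates in \cite{KRS2,ORS}. It is proved in Section \ref{sec:carl}.

\begin{proposition}\label{prop:carl}
Let $\rho$ be a $1$-Lipschitz function on $\R^d$ such that $R=\{\rho(x)\le t\le t_1\}$ is compact. Let $w$ be smooth on $R$, possibly vector valued, and put $e_\sigma=|\nabla_{x,t}w|^2+\sigma^2|w|^2$. For all $\sigma>0$,
\begin{multline*}
\frac\sigma2\int_Re^{2\sigma t}e_\sigma+\int_{\{\rho<t_1\}}\Big[e^{2\sigma t}\big(|\nabla w+w_t\nabla\rho|^2+\sigma^2|w|^2\big)\Big]_{t=\rho(x)}\d x\\
\le\frac2\sigma\int_Re^{2\sigma t}|\Box w|^2+e^{2\sigma t_1}\int_{R\cap\{t=t_1\}}e_\sigma .
\end{multline*}
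\end{proposition}

\section{Proof of Theorem \ref{thm:stab}}

\subsection{Diversity implies stability}\label{sec:suff}
In \cite{KRS2} the gauge $c=\dv\eta$ is reached by solving a wave equation forward in time, which alters the data. We solve it backward from $t=T$, for the difference of the two triples, so the data are unchanged. We then cut the gauge off near $B$, so that the sources may be close to $B$. The constants in this subsection depend only on $d,T,E,M$.

Choose a ball $B'$, centered at the origin and containing $\Bbar$, such that $\overline{B'}$ misses $E$ and the $L_\xi$ span $\R^{d+1}$ on $\overline{B'}$. Take $\vartheta_0,\vartheta_1\in C_c^\infty(B')$ with $\vartheta_0=1$ near $\Bbar$ and $\vartheta_1=1$ near $\supp\vartheta_0$. For $\sigma\ge1$ put
\[
G=\{0\le t\le T,\ |x|\le1+t\},\qquad \|f\|_\sigma^2=\int_Ge^{2\sigma t}|f|_1^2 .
\]

\smallskip\noindent\emph{Step 1: the gauge.} Let
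\[
\Box\psi=\bar c-\dv\bar\eta,\qquad \psi=0\ \text{ for }t\ge T,
\]
and define
\[
\phi=\vartheta_1\psi,\qquad\zeta=\bar\eta+\d\phi,\qquad\omega=\bar c-\dv\zeta=-[\Box,\vartheta_1]\psi .
\]
These vanish for $x\notin B'$. By energy estimates, $\psi$ is bounded in $C^3(G)$. Write $\Lc^\phi=\Lc_{\eta+\d\phi,c}$, and let $\Tc^\phi$ be its transport operator. Then
\begin{equation}\label{diff}
\Lc^\phi-\acute\Lc=-2\langle\zeta,\d\,\cdot\,\rangle+\langle\zeta,\zeta+2\acute\eta\rangle+\omega,\qquad \Tc^\phi=\acute\Tc-\zeta(L).
\end{equation}
We claim that
\begin{equation}\label{omega}
\|\omega\|_\sigma\cleq\|\zeta\|_\sigma .
\end{equation}
The function $\psi_1=(1-\vartheta_0)\psi$ satisfies $\Box\psi_1=-[\Box,\vartheta_0]\psi$. For $x$ near $\supp\nabla\vartheta_0$ we have $\d\psi=\zeta$ and $\psi(x,t)=-\int_t^T\zeta(\pa_t)(x,t')\,\d t'$. Since the weight increases with $t$, this gives $\|\Box\psi_1\|_\sigma\cleq\|\zeta\|_\sigma$. Apply Proposition \ref{prop:carl} on $G$ to $[\psi_1,\nabla_{x,t}\psi_1]$, whose Cauchy data on $t=T$ vanish. It bounds the weighted $L^2$ norms of the derivatives of $\psi_1$ of order at most two by $\|\zeta\|_\sigma$. As $\omega=-[\Box,\vartheta_1]\psi_1$, the claim follows.

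\smallskip\noindent\emph{Step 2: one cone.} Fix $\xi\in E$ and let $-1-|\xi|\le\tau\le T$. The function
\[
w=e^\phi(u_0+u)-(u_0+\acute u)
\]
is smooth on $\{s\ge0\}$, because $\phi=0$ near $x=\xi$. By \eqref{gauge}, \eqref{transport} and \eqref{diff},
\begin{align}
\Lc^\phi w&=-(\Lc^\phi-\acute\Lc)(u_0+\acute u)&&\text{on }s\ge0,\label{wde}\\
\Tc^\phi w&=\acute\alpha_0\,\zeta(L)&&\text{on }s=0.\label{wbc}
\end{align}
The vector fields
\[
\Gamma_0=\pa_t+\pa_\tau,\qquad\Gamma_j=(t-\tau)\pa_j+(x^j-\xi^j)\pa_t,\quad j=1,\dots,d,
\]
commute with $\Box$. Their commutators with $\Lc^\phi-\Box$ are first order operators in $(x,t)$. Hence \eqref{wde}, \eqref{diff} and Proposition \ref{prop:forward} show that $\mathbf w=[w,\Gamma_0w,\dots,\Gamma_dw]$ satisfies
\begin{equation}\label{bulk}
|\Box\mathbf w|\cleq|\mathbf w|_1+|\zeta|_1+|\omega|_1\qquad\text{on }G\cap Q_{\xi,\tau}.
\end{equation}

The $\Gamma_j$ and $L$ are tangent to the hypersurface $\{s=0\}$ of $(x,t,\tau)$ space. With $(x,t)$ as coordinates on it, $\Gamma_0=\pa_t$ and $\Gamma_j=r(\pa_j+\theta^j\pa_t)$. So for $x\in\overline{B'}$ the $\Gamma_j$ form a frame of this hypersurface, and $[\Gamma_j,L]$ is a combination of them there. Applying the $\Gamma_j$ to \eqref{wbc} gives
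\begin{equation}\label{cone}
|\zeta(L)|_1\cleq|L\mathbf w|+|\mathbf w|\qquad\text{on }G\cap C_{\xi,\tau}.
\end{equation}

On $t=T$ the function $w$ agrees with $\bar u$ to infinite order, and $\bar u_{tt}=\Delta\bar u$. Therefore $\int_{H_{\xi,\tau}}|\mathbf w|_1^2\cleq\mc D(\xi,\tau)$. Now apply Proposition \ref{prop:carl} to $\mathbf w$, with $\rho=\max(0,|x|-1,\tau+r)$ and $t_1=T$. On the cone, $|\nabla\mathbf w+\mathbf w_t\theta|\ge|L\mathbf w|$. For large $\sigma$ the term $|\mathbf w|_1$ in \eqref{bulk} is absorbed, so \eqref{omega} and \eqref{cone} give
\begin{equation}\label{onecone}
\int_{G\cap C_{\xi,\tau}}e^{2\sigma t}|\zeta(L_\xi)|_1^2\,\d x\cleq\sigma^{-1}\|\zeta\|_\sigma^2+\sigma^2e^{2\sigma T}\mc D(\xi,\tau).
\end{equation}

\smallskip\noindent\emph{Step 3: all cones.} On $G$ we have $-1-|\xi|\le t-r\le T$. So the integral of the left side of \eqref{onecone} over $-1-|\xi|\le\tau\le T$ is $\|\zeta(L_\xi)\|^2_\sigma$. Also $\mc D(\xi,\tau)=0$ for $\tau>T+1-|\xi|$. The spanning property gives $|\zeta|_1\cleq\sum_{\xi\in E}|\zeta(L_\xi)|_1$, and hence
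\[
\|\zeta\|_\sigma^2\cleq\sigma^{-1}\|\zeta\|_\sigma^2+\sigma^2e^{2\sigma T}\sum_{\xi\in E}\int_{-1-|\xi|}^{T+1-|\xi|}\mc D(\xi,\tau)\,\d\tau .
\]
Fix $\sigma$ large enough to absorb the first term on the right. Since $\d\bar\eta=\d\zeta$ and $\bar c=\dv\zeta$ on $K\subset G$, we obtain \eqref{lip}.

\subsection{Stability implies diversity}
Suppose $E$ is not diverse. Then there are $x_0\in\Bbar$ and a constant 1-form $\eta_0$ of Euclidean length one with $\eta_0(L_\xi(x_0))=0$ for all $\xi\in E$. Take $g\in C_c^\infty(B\times(0,T))$ with $\|g\|_{L^2}=1$, supported within distance $\ep$ of $(x_0,T/2)$. Then $\|g\,\eta_0(L_\xi)\|_{L^2}\cleq\ep$. Let $\acute\Lc=\Box$ and
\[
\eta=\lambda g\cos(kt)\,\eta_0,\qquad c=\dv\eta-\langle\eta,\eta\rangle,
\]
so that $q=0$. With $\ep$ fixed, we let $\lambda\to0^+$ and then $k\to\infty$. The bound $M$ holds for small $\lambda$, and
\begin{equation}\label{lower}
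(\lambda k)^{-1}\|[\d\eta,c]\|_{L^2}\to2^{-1/2}.
\end{equation}

Fix $\xi$, and put $a_j=\alpha_j-\alpha^0_j$ and $\mathbf u=[u,\nabla_{x,t,\tau}u]$. For small $\lambda$ we have $|\Box\mathbf u|\cleq|\mathbf u|_1+|\eta|_1$, with a constant independent of $\ep,k,\lambda$. Since $u=a_0+a_1s+O(s^2)$, the trace of $\mathbf u$ on $C_{\xi,\tau}$ is a linear combination of $a_0,\nabla_{x,t}a_0,a_1$. The forward energy estimate on $Q_{\xi,\tau}$, squared and integrated in $\tau$, therefore gives
\begin{equation}\label{upper}
\Big(\int_{-1-|\xi|}^{T+1-|\xi|}\mc D\,\d\tau\Big)^{1/2}\cleq\|a_0\|_{H^2}+\|a_1\|_{H^1}+\int_0^T\big\||\eta|_1\big\|_{L^2(\R^d)}\,\d t .
\end{equation}
Here the Sobolev norms are over $\R^d\times[0,T]$. After division by $\lambda k$, the last term has upper limit $O(\ep^{1/2})$ by the Cauchy--Schwarz inequality.

By \eqref{transport}, $a_j=\lambda\dot a_j+O(\lambda^2)$ in $C^\infty$, where
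\[
L(r^\nu\dot a_0)=g\,\eta_0(L)\cos kt,\qquad 2L(r^\nu\dot a_1)=-r^\nu\Box\dot a_0+g_1\cos kt,
\]
and $g_1$ is smooth, supported in $\supp g$ and independent of $k$. As $Lt=1$, integration by parts along the rays gives
\begin{align*}
\dot a_0&=\operatorname{Re}\,e^{ikt}\big[(ik)^{-1}r^{-\nu}g\,\eta_0(L)+O(k^{-2})\big],\\
\dot a_1&=\operatorname{Re}\,e^{ikt}\big[-\tfrac12r^{-\nu}g\,\eta_0(L)+O(k^{-1})\big],
\end{align*}
where the error bounds hold for all derivatives. So the first two terms on the right of \eqref{upper}, divided by $\lambda k$, have upper limit $O(\ep)$. If \eqref{lip} held, then \eqref{lower} would give $1\cleq\ep^{1/2}$ for all small $\ep$, which is false. \qed

\section{Proof of Theorem \ref{thm:even}}

In even dimensions $V_0$ does not vanish inside the cone. We show that, as a result, the response to the waves leaving $\xi$ determines the response to waves converging on $\xi$. Each source then supplies the second direction $L^-_\xi=\pa_t-\theta\cdot\nabla$.

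The hypothesis implies that the vectors $x-\xi$, $\xi\in E$, span $\R^d$ for each $x\in\Bbar$. Hence there is a ball $B'\supset\Bbar$, centered at the origin, whose closure misses $E$ and on whose closure the $L_\xi,L^-_\xi$ together span $\R^{d+1}$.

Fix $\xi\in E$ and $0<r_0<\operatorname{dist}(\xi,B')$. For a solution $Y_0$ of $\Box Y_0=0$ on $r>r_0$, define $Y=Y_0+Y^{sc}$ by
\[
\Lc Y^{sc}=-\Mc Y_0\ \text{ on }\R^d\times\R,\qquad Y^{sc}=0\ \text{ for }t<0 .
\]

\begin{lemma}\label{lem:runge}
Let $d$ be even, and suppose $V=\acute V$ on $t>T$ for this $\xi$ and all $\tau$. If $Y_0$ depends only on $(r,t)$, then $Y^{sc}=\acute Y^{sc}$ on $t>T$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\{t>T\})$. Let $\Phi,\acute\Phi$ vanish for large $t$ and solve $\Lc^*\Phi=\acute\Lc^*\acute\Phi=\varphi$. The function $\mu=\acute\Mc^*\acute\Phi-\Mc^*\Phi$ is smooth and supported in $K$, and for every $Y_0$,
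\[
(Y^{sc}-\acute Y^{sc},\varphi)=(Y_0,\mu).
\]
So $\mu$ annihilates $V_0(\cdot\,;\xi,\tau)$ for all $\tau$, and we must show that it annihilates every radial solution.

Let $\ell=d/2-1$, an integer, and let $K_\ell,I_\ell$ be the modified Bessel functions. For $\lambda>0$, the integral $\int V_0\,e^{\lambda\tau}\d\tau$ is $e^{\lambda t}$ times a multiple of the decaying fundamental solution of $\lambda^2-\Delta$. Hence
\[
\int\mu\,e^{\lambda t}r^{-\ell}K_\ell(\lambda r)\,\d x\,\d t=0 .
\]
By analytic continuation this holds on the whole Riemann surface of $\log\lambda$. Since
\[
K_\ell(e^{2\pi i}z)=K_\ell(z)-2\pi i(-1)^\ell I_\ell(z),
\]
it also holds with $I_\ell$ in place of $K_\ell$. Thus $\mu$ annihilates every solution of the form $e^{\lambda t}F(r)$ with $\lambda\in\mathbb C\setminus\{0\}$.

Now let $Y_0$ be radial. By mollifying in $t$ we may assume it is smooth. The radial wave equation is hyperbolic with $r$ as the evolution variable. Cut off the Cauchy data of $Y_0$ on $r=r_1$ for large $|t|$, where $r_0<r_1<|\xi|-1$, and solve for $r\ge r_1$. The new solution equals $Y_0$ on $K$ and has compact support in $t$ for bounded $r$. Fourier inversion in $t$ writes it as a superposition of solutions $e^{\lambda t}F(r)$ with $\lambda\in i\R$. So $(Y_0,\mu)=0$.
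\end{proof}

The converging waves are given by the next lemma, proved in Section \ref{sec:forward}. Put $s^-=t-\tau+r$ and $\Tc^-=L^--\nu/r-\eta(L^-)$, so that \eqref{prog} holds with $s^-,\Tc^-$ in place of $s,\Tc$.

\begin{lemma}\label{lem:in}
There is a radial solution $Y_0(r,t-\tau)$ on $r>r_0$ with the following property. For each admissible triple, $Y=yH(s^-)$ for $x\in B'$, where $y$ is smooth in $(x,t,\tau)$ on $\{s^-\ge0\}$, and on $s^-=0$ we have $y>0$ and $\Tc^-y=0$.
\end{lemma}

Suppose two triples have the same data. Let $T_*$ be the least number in $[0,T]$ such that $\d\bar\eta=0$ and $\bar c=0$ for $t\ge T_*$. We assume $T_*>0$ and reach a contradiction.

Define $\psi,\phi,\zeta,\omega$ as in Section \ref{sec:suff}. For $t\ge T_*$, the function $\psi_0=\int_t^T\bar a\,\d t'$ satisfies $\d\psi_0=-\bar\eta$, and hence solves the problem defining $\psi$. So for $t\ge T_*$ the function $\psi=\psi_0$ vanishes outside $\Bbar$, we have $\zeta=0$ and $\omega=0$, and $\Lc^\phi=\acute\Lc$.

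For each $\xi\in E$ take $Y_0$ from Lemma \ref{lem:in}. The distribution
\[
e^\phi Y-\acute Y=(e^\phi-1)Y_0+e^\phi Y^{sc}-\acute Y^{sc}
\]
is defined for all $x$ by the right side, and $\acute\Lc$ annihilates it on $t>T_*$. It vanishes on $t>T$ by Lemma \ref{lem:runge}, and therefore on $t>T_*$. The same is true of $e^\phi U-\acute U$.

Repeat Steps 1--3 of Section \ref{sec:suff} with $T_*$ in place of $T$ and with
\[
G=\{T_*-\delta\le t\le T_*,\ |x|\le1+t-T_*+\delta\},
\]
where $0<\delta<T_*$ is so small that $G\subset B'\times\R$. Step 1 is unchanged, since $\psi=0$ outside $\Bbar$ for $t\ge T_*$. Step 2 applies to the old $w$, and also to $w=e^\phi y-\acute y$ with $s^-,L^-,\Tc^-$ in place of $s,L,\Tc$. Indeed $\tau-r$ is $1$-Lipschitz, and the $\Gamma_j$ are tangent to $\{s^-=0\}$, where they become the frame $\pa_t$, $-r(\pa_j-\theta^j\pa_t)$. In both cases the terms on $t=T_*$ vanish. Integrating over a bounded $\tau$ interval whose fronts cover $G$, we get
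\[
\|\zeta\|_\sigma^2\cleq\sum_{\xi\in E}\big(\|\zeta(L_\xi)\|_\sigma^2+\|\zeta(L^-_\xi)\|_\sigma^2\big)\cleq\sigma^{-1}\|\zeta\|^2_\sigma
\]
for all large $\sigma$. Hence $\zeta=0$ on $G$. Then $\d\bar\eta$ and $\bar c$ vanish for $t\ge T_*-\delta$, contrary to the choice of $T_*$. \qed

\section{Proof of Theorem \ref{thm:non}}

All operators in this section have the form $\Box+W$, where $W$ is a smooth real vector field on $\R^d\times\R$ supported in $K$. These correspond to the admissible triples with $q=0$. Distinct operators of this form have distinct $(\d\eta,c)$. Indeed, if $\d\bar\eta=0$ and $\bar c=0$, then $\bar\eta=\d\phi$ with $\phi=0$ for $t<0$. By \eqref{gauge}, $\Lc e^\phi=e^\phi\acute\Lc1=0=\Lc1$, so $\phi=0$. It therefore suffices to find $W\ne\acute W$ with the same data.

In case (a), let $W_0$ generate the rotations about a $(d-2)$-dimensional affine subspace containing $E$. Then $W_0V_0=0$ on $K$ for all $\xi\in E$. So $\Box+gW_0$ has the same data as $\Box$, for every smooth $g$ supported in $K$.

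In case (b) we may now assume that $E=\{\xi_1,\dots,\xi_d\}$ is affinely independent. We look for operators whose $d$ families of waves stay concentrated on their cones. This condition is a system of wave equations for the amplitudes, containing one free function $g$. We need two solutions which agree outside a small ball. We show that the linearized system has a differential right inverse at generic solutions, and that a generic solution can be reached from the trivial one. The Nash--Moser theorem then gives a compactly supported deformation of that solution.

\subsection{The equations for the amplitudes}
Put $m=\nu-1$, $r_i=|x-\xi_i|$, $\varphi_i=t-r_i$ and $L_i=L_{\xi_i}$. By \eqref{V0} below, for $r_i>0$,
\[
V_0(\cdot\,;\xi_i,\tau)=\sum_{k=0}^m\alpha^0_{ik}\,\delta^{(m-k)}(\varphi_i-\tau),\qquad
\alpha^0_{ik}=\binom mk\frac{\Gamma(\nu+k)}{2^k\,\Gamma(\nu)}\,r_i^{-\nu-k}.
\]
We regard $\alpha^0=(\alpha^0_{ik})$ as a vector with $n=d(m+1)$ components.

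Choose $P_0\in B\times(0,T)$ whose spatial part lies off the affine hull of $E$ and at which the $r_i$ are distinct. Near $P_0$ the functions $(\varphi_1,\dots,\varphi_d,t)$ are analytic coordinates. Let $N_1,\dots,N_d,N$ be the coordinate vector fields. Along an integral curve of $N$ the $\varphi_i$ are distinct constants, and $N\alpha^0_{ik}$ is a non-zero multiple of $(t-\varphi_i)^{-\nu-k-1}$. These $n$ rational functions of $t$ are linearly independent, so their Wronskian is not identically zero. After moving $P_0$ slightly we have
\begin{equation}\label{wronsk}
\det\big[N\alpha^0,N^2\alpha^0,\dots,N^n\alpha^0\big]\ne0\quad\text{at }P_0 .
\end{equation}

We will use the coordinates
\[
y_0=\frac1d\sum_{i=1}^d\varphi_i,\qquad y=(y_1,\dots,y_d)=(\varphi_1,\dots,\varphi_{d-1},t),
\]
translated so that $P_0$ is the origin, on a small connected neighborhood $\Omega\subset B\times(0,T)$ of $P_0$. In these coordinates $N=\pa/\pa y_d$. Moreover
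\[
\kappa:=\langle\d y_0,\d y_0\rangle=1-\Big|\frac1d\sum_i\nabla r_i\Big|^2>0,
\]
so $y_0$ is a time function on $\Omega$. It is defined on all of $\R^d\times\R$, and does not decrease along future directed causal curves.

Let $\alpha=(\alpha_{ik})$ be smooth with $\alpha_{i0}>0$, and put $\alpha_{i,m+1}=0$. By \eqref{prog}, $\Box+W$ annihilates $\sum_k\alpha_{ik}\delta^{(m-k)}(\varphi_i-\tau)$, for all $i$ and $\tau$, provided that
\begin{gather*}
(2L_i+\Box\varphi_i+W\varphi_i)\alpha_{i0}=0,\\
(\Box+W)\alpha_{ik}+(2L_i+\Box\varphi_i+W\varphi_i)\alpha_{i,k+1}=0,\qquad0\le k\le m .
\end{gather*}
The first line says that, for some function $g$,
\begin{equation}\label{W}
W=W_\alpha-\kappa gN,\qquad W_\alpha=-\sum_{j=1}^d\Big(\Box\varphi_j+\frac{2L_j\alpha_{j0}}{\alpha_{j0}}\Big)N_j .
\end{equation}
The second line then becomes the semilinear wave system
\begin{equation}\label{sys}
\Box\alpha_{ik}+W_\alpha\alpha_{ik}+2\alpha_{i0}L_i\Big(\frac{\alpha_{i,k+1}}{\alpha_{i0}}\Big)=\kappa g\,N\alpha_{ik}.
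\end{equation}
It has the trivial solution $(\alpha,g)=(\alpha^0,0)$, for which $W=0$.

Put $\pa_0=\pa/\pa y_0$, $p=\pa_0\alpha$ and $z=(\alpha,p)$. Then \eqref{sys} takes the form
\begin{equation}\label{evol}
\pa_0z=f:=f_0+gf_1,\qquad f_0=\big(p,\ \ell(p)p+\mc Ap+\mc B\big),\quad f_1=(0,N\alpha).
\end{equation}
Here $\ell$ is a scalar linear form, $\mc A$ is a matrix differential operator in $y$, and $\mc B$ is a vector. Their coefficients depend only on $(y_0,y)$, on $\alpha$ and on the $y$ derivatives of $\alpha$. The only term quadratic in $p$ comes from $W_\alpha\alpha$. It has the form $\ell(p)p$ because the same vector field acts on every component of $\alpha$.

\subsection{A bracket computation}
Introduce independent variables $z_\beta=(\alpha_\beta,p_\beta)$ and $g_{k\beta}$, standing for $\pa_y^\beta z$ and $\pa_0^k\pa_y^\beta g$. Let $\Rc$ be the ring of polynomials in these variables and the $1/\alpha_{i0}$, with coefficients real analytic on $\Omega$. It is an integral domain, and we call its field of fractions $\mathbb K$. The values of $(y_0,y)$ and of these variables, for given functions $z,g$ at a given point, form the \emph{jet} of $(z,g)$ at that point.

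Let $D_1,\dots,D_d$ be the total derivatives in $y$. For $v\in\Rc^{2n}$ define the derivations
\[
X_v=\sum_\beta(D^\beta v)\cdot\frac{\pa}{\pa z_\beta},\qquad
D_0=\pa_0+X_f+\sum_{k,\beta}g_{k+1,\beta}\frac{\pa}{\pa g_{k\beta}},\qquad
\delta_k=\frac{\pa}{\pa g_{k0}} .
\]
In $D_0$, the term $\pa_0$ acts on the analytic coefficients only. Thus $D_0$ is the $y_0$ derivative along solutions of \eqref{evol}. All these derivations commute with $D_1,\dots,D_d$. Acting on coefficients, they are therefore derivations of the ring $\mathbb D=\mathbb K[D_1,\dots,D_d]$ of linear differential operators.

Let $f'=\sum_\beta(\pa f/\pa z_\beta)D^\beta$ be the linearization of $f$ in $z$, and define $f_1'$ in the same way. For a column $R\in\mathbb D^{2n}$ put
\[
\Sf R=D_0R-f'\circ R,\qquad\Sf_1R=X_{f_1}R-f_1'\circ R .
\]
From the definitions,
\begin{equation}\label{comm}
[\delta_0,\Sf]=\Sf_1,\qquad[\delta_k,\Sf]=\delta_{k-1}\quad(k\ge1).
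\end{equation}
Let $R_1=f_1$, viewed as an operator of order zero, and let $R_{j+1}=\Sf_1\Sf R_j$.

\begin{lemma}\label{lem:bracket}
Let $\mc W=\det[N\alpha,\dots,N^n\alpha]\in\Rc$. The $2n\times2n$ matrix operator
\[
\mathbf R=[R_1,\dots,R_n,\Sf R_1,\dots,\Sf R_n]
\]
has an inverse which is a differential operator with coefficients in $\Rc[1/\mc W]$.
\end{lemma}

\begin{proof}
Note that $\mc W\ne0$ by \eqref{wronsk}. Suppose $R=(0,Y)$, where the coefficients of $Y$ depend only on $(y_0,y)$ and the $\alpha_\beta$. By \eqref{evol},
\[
\Sf R=\big(-Y,\ \pa_0Y+X_{(p,0)}Y-p\,\ell(Y)-\ell(p)Y-\mc A\circ Y\big).
\]
This is affine in the $p_\beta$. The derivation $X_{f_1}$ sends $p_\beta$ to $D^\beta N\alpha$ and annihilates the $\alpha_\beta$. Also $f_1'(v_1,v_2)=(0,D_dv_1)$. Hence
\[
\Sf_1\Sf R=\big(0,\ X_{(N\alpha,0)}Y+D_d\circ Y-(N\alpha)\,\ell(Y)-\ell(N\alpha)Y\big),
\]
which is of the same type as $R$. Both $X_{(N\alpha,0)}$ and $D_d$ send $N^l\alpha$ to $N^{l+1}\alpha$. By induction, $R_j=(0,Y_j)$ with
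\[
Y_j=2^{j-1}N^j\alpha+\sum_{1\le l<j}(N^l\alpha)\,P_{lj},
\]
for some scalar operators $P_{lj}$ with coefficients in $\Rc$. So $\mathbf Y=[Y_1,\dots,Y_n]$ is the product of $[N\alpha,\dots,N^n\alpha]$ and a triangular matrix operator with non-zero constants on the diagonal. Both factors are invertible over $\Rc[1/\mc W]$. Finally,
\[
\mathbf R=\begin{bmatrix}0&-\mathbf Y\\ \mathbf Y&*\end{bmatrix}.\qedhere
\]
\end{proof}

\subsection{Generic solutions}
We use Lemma \ref{lem:bracket} twice. The first use gives an identity from which we will build the right inverse.

\begin{lemma}\label{lem:generic}
There are a non-zero $\Theta\in\Rc$ and finitely many row operators $P_k\in\mathbb D^{1\times2n}$, with coefficients in $\Rc[1/\Theta]$, such that $\sum_k(\Sf^kR_1)\circ P_k=I$.
\end{lemma}

\begin{proof}
Let $\mc N\subset\mathbb D^{2n}$ be the right $\mathbb D$-module generated by the $\Sf^kR_1$, $k\ge0$. For $P\in\mathbb D$,
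\[
\Sf(R\circ P)=(\Sf R)\circ P+R\circ(D_0P),\qquad\delta_k(R\circ P)=(\delta_kR)\circ P+R\circ(\delta_kP).
\]
The first identity shows that $\Sf\mc N\subset\mc N$.

The ring $\mathbb D$ is right Noetherian, since its associated graded ring is a polynomial ring over a field. So $\mc N$ has a finite set of generators. They involve only finitely many variables, so $\delta_k$ annihilates them for large $k$. By the second identity, $\delta_k\mc N\subset\mc N$ for large $k$.

By \eqref{comm} and descending induction, $\mc N$ is invariant under every $\delta_k$, and then under $\Sf_1$. So $\mc N$ contains the columns of $\mathbf R$, and $\mc N=\mathbb D^{2n}$ by Lemma \ref{lem:bracket}. Express the columns of $I$ through the $\Sf^kR_1$, and let $\Theta$ be a common denominator.
\end{proof}

The second use shows that the condition $\Theta\ne0$ can be reached from the trivial solution. Let $\Omega_0=\{|y_0|<\ep,\ |y|<\ep\}\subset\Omega$, and let $K_0$ be the part of the causal future of $\overline{\Omega_0}$ on which $y_0\le\ep$. We fix $\ep$ so small that $K_0$ is a compact subset of $\Omega$. A smooth solution $(\alpha,g)$ of \eqref{sys} on $\Omega\cap\{y_0<\ep_1\}$, for some $\ep_1\le\ep$, is called \emph{reachable} if all $\alpha_{i0}>0$ and $(\alpha,g)=(\alpha^0,0)$ outside $K_0$.

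\begin{lemma}\label{lem:reach}
Every non-zero element of $\Rc$ is non-zero on the jet of some reachable solution at some point of $\Omega_0$.
\end{lemma}

\begin{proof}
Let $\mc I\subset\Rc$ be the ideal of elements vanishing on all such jets. It is invariant under $D_0,D_1,\dots,D_d$. We claim that it is also invariant under
\[
\delta_{k,h}=\sum_\beta(\pa_y^\beta h)\frac{\pa}{\pa g_{k\beta}},\qquad k\ge0,\quad h\text{ a polynomial in }y .
\]
Take a reachable solution and a point $(y_0^*,y^*)\in\Omega_0$ with $y_0^*<\ep_1$. For $\lambda\in\R$ and large $j$, replace $g$ by
\[
g^{(j)}=g+\lambda\,\tilde h(y)\,\frac{(y_0-y_0^*)^k}{k!}\,\vartheta\big(j(y_0-y_0^*)\big).
\]
Here $\tilde h\in C_c^\infty(\{|y|<\ep\})$ equals $h$ near $y^*$, and $\vartheta\in C_c^\infty(\R)$ equals $1$ near $0$. As $j\to\infty$, $g^{(j)}-g\to0$ in $L^1_{y_0}C^l_y$ for every $l$.

Fix $\ep_1'\in(y_0^*,\ep_1)$. By the standard energy estimates for the semilinear wave system \eqref{sys}, for large $j$ there is a solution $z^{(j)}$ on $y_0<\ep_1'$ which corresponds to $g^{(j)}$ and is trivial for $y_0<-\ep$. It converges uniformly to $z$, together with all its $y$ derivatives, and it is reachable by finite speed of propagation. At $(y_0^*,y^*)$ the jets of $(z^{(j)},g^{(j)})$ converge to the jet of $(z,g)$ with each $g_{k\beta}$ (for our fixed $k$) increased by $\lambda\pa^\beta h(y^*)$. Every $F\in\mc I$ vanishes at this limit. Differentiating in $\lambda$ proves the claim.

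For columns $R$ with coefficients in $\Rc$, we have
\[
[\delta_{0,h},D_0]=X_{R_1h},\qquad[D_0,X_{Rh}]=X_{(\Sf R)h},\qquad[X_{f_1},X_{Rh}]=X_{(\Sf_1R)h}.
\]
Indeed, in each identity both sides commute with $D_1,\dots,D_d$, annihilate the $g_{k\beta}$ and the functions of $(y_0,y)$, and agree on $z$. It follows that $\mc I$ is invariant under $X_{\mathbf Rh}$ for every vector $h$ of $2n$ polynomials.

Let $J$ be the jet of the trivial solution at $P_0$. By \eqref{wronsk} and Lemma \ref{lem:bracket}, the operator $\mathbf R$, evaluated on the trivial solution, has a differential inverse near $P_0$. So any finitely many $y$ derivatives of $\mathbf Rh$ at $P_0$ can be prescribed by a choice of $h$. Consequently, real linear combinations of the $D_0,\dots,D_d$, the $\delta_{k,h}$ and the $X_{\mathbf Rh}$ realize every tangent vector at $J$, on any finite set of the variables $(y_0,y),z_\beta,g_{k\beta}$.

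Suppose $\mc I\ne0$. By analyticity, each non-zero $F\in\mc I$ vanishes at $J$ to a finite order, and this order is at least one. Choose $F$ of least order, and a tangent vector at $J$ along which the leading Taylor term of $F$ has non-zero derivative. Applying the corresponding derivation to $F$ gives a non-zero element of $\mc I$ of lower order. This is a contradiction.
\end{proof}

\subsection{A compactly supported deformation}
By Lemmas \ref{lem:generic} and \ref{lem:reach}, there are a reachable solution $Z_*=(z_*,g_*)$ and a closed ball $O\subset\Omega_0\cap\{y_0<\ep_1\}$ on which $\Theta\ne0$. Let $\mc X$ and $\mc Y$ be the spaces of smooth functions supported in $O$ with values in $\R^{2n+1}$ and $\R^{2n}$. For $Z$ near $0$ in $\mc X$, put $(z,g)=Z_*+Z$ and
\[
\Ec(Z)=\pa_0z-f\in\mc Y,\qquad\text{so that}\qquad\Ec'(\dot z,\dot g)=\pa_0\dot z-f'\dot z-R_1\dot g .
\]
We evaluate elements of $\Rc[1/\Theta]$ on the jets of $(z,g)$. Then $D_j$ becomes $\pa/\pa y_j$ for $j\ge1$, so the identity in Lemma \ref{lem:generic} holds exactly. The $y_0$ derivative of $F$ is $D_0F+\sum_\beta(\pa F/\pa z_\beta)\cdot\pa_y^\beta\Ec$. Hence, for a function $h(y_0,y)$,
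\[
\Ec'(Rh,0)\equiv(\Sf R)h+R\,\pa_0h .
\]
Here $\equiv$ means equality up to a differential expression bilinear in $\Ec(Z)$ and $h$, whose coefficients are smooth functions of finitely many derivatives of $Z$. Define
\[
\Vf_0h=(0,-h),\qquad\Vf_{k+1}h=\big((\Sf^kR_1)h,0\big)-\Vf_k\pa_0h,\qquad\Vf=\sum_k\Vf_kP_k .
\]
By induction $\Ec'\Vf_kh\equiv(\Sf^kR_1)h$. So $\Vf:\mc Y\to\mc X$ is a differential operator, depending on $Z$, with
\begin{equation}\label{approx}
\Ec'\Vf h\equiv h .
\end{equation}

Let $\Pi=I-\Vf\Ec'$. At $Z=0$ we have $\Ec=0$, so $\Pi$ is a projection onto the kernel of $\Ec'$. This projection is not zero. Otherwise the derivatives up to order $j$ of any $\dot Z$, at the center of $O$, would be linear functions of those of $\Ec'\dot Z$ up to order $j+j_0$, where $j_0$ is the order of $\Vf$. This would force
\[
(2n+1)\binom{j+d+1}{d+1}\le2n\binom{j+j_0+d+1}{d+1},
\]
which fails for large $j$. So we can choose $Z_1\in\mc X$, and a functional $\Lambda$ evaluating one component at one point, such that $\Lambda\Pi Z_1\ne0$ for $Z$ near $0$.

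Consider $A(Z,\lambda)=(\Ec(Z),\Lambda Z-\lambda)\in\mc Y\times\R$, and put
\[
\widetilde\Vf(h,\mu)=\Vf h+\frac{\mu-\Lambda\Vf h}{\Lambda\Pi Z_1}\,\Pi Z_1 .
\]
Then $\Lambda\widetilde\Vf(h,\mu)=\mu$. By \eqref{approx}, applied to $h$ and to $\Ec'Z_1$, the difference $\Ec'\widetilde\Vf(h,\mu)-h$ is bilinear in $\Ec(Z)$ and $(h,\mu)$. All these maps are built from smooth nonlinear differential operators and $\Lambda$, so they are smooth and tame. Theorem \ref{thm:ham} in the Appendix gives, for small $\lambda\ne0$, a small $Z\in\mc X$ with $\Ec(Z)=0$ and $\Lambda Z=\lambda$.

We have thus found two different reachable solutions $(\alpha,g)$ and $(\acute\alpha,\acute g)$ which agree outside $O$.

\subsection{The two operators}
Choose $\ep_2<\ep_1$ with $O\subset\{y_0<\ep_2\}$. Define $W$ and $\acute W$ from the two solutions by \eqref{W}, and extend them by zero outside $K_0$. Multiply both by one cutoff function of $y_0$ which equals $1$ for $y_0\le\ep_2$ and vanishes near and beyond $\ep_1$. The resulting vector fields are smooth, are supported in $K$, and agree outside $O$.

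On $\{y_0<\ep_2\}$ the distribution
\[
V_0+\sum_k(\alpha_{ik}-\alpha^0_{ik})\,\delta^{(m-k)}(\varphi_i-\tau)
\]
solves the problem defining $V(\cdot\,;\xi_i,\tau)$ for $\Box+W$. This open set contains its own causal past, so the distribution equals $V$ there. It follows that
\begin{equation}\label{final}
\acute V=V+\sum_k(\acute\alpha_{ik}-\alpha_{ik})\,\delta^{(m-k)}(\varphi_i-\tau)\qquad\text{on }\R^d\times\R .
\end{equation}
Indeed, the right side solves the problem for $\Box+\acute W$ near $O$ by \eqref{sys}, and outside $O$ because $\acute W=W$ there. So $V=\acute V$ outside $O$, for all $i$ and $\tau$, and the data agree. If $W=\acute W$, then \eqref{final} gives $\alpha=\acute\alpha$ and \eqref{W} gives $g=\acute g$, which is false. Hence $W\ne\acute W$. \qed

\section{The forward problems}\label{sec:forward}

Both proofs use progressing wave expansions. Let $\chi_+^\mu(s)=s_+^\mu/\Gamma(\mu+1)$, continued analytically in $\mu$. Then $\chi_+^{-k-1}=\delta^{(k)}$, $s\chi_+^\mu=(\mu+1)\chi_+^{\mu+1}$ and $\chi_+^\mu*\chi_+^{\mu'}=\chi_+^{\mu+\mu'+1}$.

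\subsection{Proof of Proposition \ref{prop:forward}}
The forward fundamental solution of $\Box$ is $\frac12\pi^{-\nu}\chi_+^{-\nu}(t^2-|x|^2)$ for $t>0$; see \cite[Section 6.2]{H}. As $(t-\tau)^2-r^2=s(2r+s)$,
\begin{equation}\label{V0}
V_0=(r+s/2)^{-\nu}\chi_+^{-\nu}(s),\qquad r>0 .
\end{equation}
Now $U_0$ is the convolution of $V_0$ with $\chi_+^{\nu-1}$ in $s$. Expanding $(r+s/2)^{-\nu}$ in powers of $s$ gives $U_0\sim\sum_k\alpha_k^0\chi_+^k(s)$ with $\alpha_0^0=r^{-\nu}$. The remainders are supported in $s\ge0$ and become arbitrarily smooth. This proves the claims about $U_0$, and by \eqref{prog} the $\alpha_k^0$ satisfy \eqref{transport} for $\Box$.

Define the $\alpha_k$ by integrating \eqref{transport} along the rays, with $\alpha_k=\alpha_k^0$ for small $r$. Each $\alpha_k-\alpha_k^0$ is smooth and supported on the rays leaving $K$. By \eqref{prog}, the remainder
\[
R_N=U-U_0-\sum_{k\le N}(\alpha_k-\alpha_k^0)\chi_+^k(s)
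\]
vanishes for $t<0$ and solves $\Lc R_N=F_N$, where
\begin{equation}\label{FN}
F_N=-(\Lc\alpha_N-\Box\alpha_N^0)\chi_+^N(s)-\Mc\Big(U_0-\sum_{k\le N}\alpha_k^0\chi_+^k(s)\Big).
\end{equation}
The $(x,t,\tau)$ derivatives of $F_N$ up to order $N$ are locally bounded in terms of $\|[a,b,c]\|_{C^{3N+3}}$. Energy estimates then bound the same derivatives of $R_N$ in $L^2(\R^d)$, locally uniformly in $t$ and $\tau$. By Sobolev embedding, those of order less than $N-d/2$ are locally bounded.

Since $N$ is arbitrary, $u$ is smooth and has the stated expansion. The choice $N=\lfloor d/2\rfloor+3$ gives the $C^2$ bound, because $3N+3\le2d+12$. Finally $\Lc(U-U_0)=-\Mc U_0$, so $U-U_0$ is supported in the causal future of $K\cap\{s\ge0\}$. On that set $s\ge0$ and $t\ge\tau+|\xi|-1$. \qed

\subsection{Proof of Lemma \ref{lem:in}}
The equations \eqref{transport} for $\Box$, with $\Tc^-$ in place of $\Tc$, have solutions $\beta_k^0$ which are multiples of $r^{-\nu-k}$, with $\beta_0^0=r^{-\nu}$. By Borel's lemma, choose a smooth $\tilde y(r,s^-)$ with Taylor series $\sum_k\beta_k^0(s^-)^k/k!$. Then $\Box(\tilde yH(s^-))$ is smooth, radial and supported in $s^-\ge0$. Remove this error by solving the radial wave equation in the direction of increasing $r$, with zero data on $r=r_0$. The correction is smooth. It is supported in $s^-\ge0$, since $t+r$ does not decrease along either family of characteristics as $r$ increases. This defines $Y_0$.

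Let the $\beta_k$ solve the transport equations for $\Lc$ and $\Tc^-$, with $\beta_k=\beta_k^0$ for $t<0$. Then $\beta_0>0$. Put $\Sigma=\sum_{k\le N}(\beta_k-\beta_k^0)\chi_+^k(s^-)$. Let $\vartheta(r)$ vanish near $\{r\le r_0\}$ and equal $1$ near $\{r\ge\operatorname{dist}(\xi,B')\}$. With $F_N$ the analogue of \eqref{FN},
\[
\Lc(Y^{sc}-\vartheta\Sigma)=\vartheta F_N-[\Box,\vartheta]\Sigma .
\]
The first term is handled as before. The singularities of the second are conormal to $\{s^-=0\}$, and lie on rays which have crossed $\Bbar$ and already left $\overline{B'}$. By convexity these rays never return to $\overline{B'}$. By propagation of singularities \cite[Section 26.1]{H}, the forward solution with this source is smooth for $x\in B'$. The same holds for all its $\tau$ derivatives, locally uniformly in $\tau$.

So $Y\sim\sum_k\beta_k\chi_+^k(s^-)$ over $B'$. Finally, $Y$ is supported in $\{s^-\ge0\}$, because this set contains its own causal future. \qed

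\section{Proof of Proposition \ref{prop:carl}}\label{sec:carl}

It is enough to treat scalar $w$. We have
\[
\pa_t\big(e^{2\sigma t}e_\sigma\big)-\nabla\cdot\big(2e^{2\sigma t}w_t\nabla w\big)=e^{2\sigma t}\big(2\sigma e_\sigma+2\sigma^2ww_t+2w_t\Box w\big).
\]
Since $|2\sigma^2ww_t|\le\sigma e_\sigma$ and $|2w_t\Box w|\le\frac\sigma2e_\sigma+\frac2\sigma|\Box w|^2$, the right side is at least $e^{2\sigma t}\big(\frac\sigma2e_\sigma-\frac2\sigma|\Box w|^2\big)$. By the divergence theorem, the integral of the left side over $R$ equals
\[
e^{2\sigma t_1}\int_{\{\rho<t_1\}}e_\sigma(x,t_1)\,\d x-\int_{\{\rho<t_1\}}\Big[e^{2\sigma t}\big(e_\sigma+2w_t\nabla w\cdot\nabla\rho\big)\Big]_{t=\rho(x)}\d x .
\]
The proposition follows, because $|\nabla\rho|\le1$ and
\[
e_\sigma+2w_t\nabla w\cdot\nabla\rho=|\nabla w+w_t\nabla\rho|^2+(1-|\nabla\rho|^2)w_t^2+\sigma^2w^2 .
\]

\section{Appendix}

We record the form of the Nash--Moser theorem used above. It is the implicit function theorem with quadratic error of Hamilton \cite[Part III, Theorem 3.3.1]{Ha}.

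\begin{theorem}\label{thm:ham}
Let $F_1,F_2,F_3$ be tame Fr\'echet spaces. Let $A$ be a smooth tame map from a neighborhood of $(0,0)$ in $F_1\times F_2$ to $F_3$, with $A(0,0)=0$. Suppose there are smooth tame maps $\Vf(Z,\lambda)h$, linear in $h\in F_3$, and $Q(Z,\lambda)\{h',h\}$, bilinear in $h',h\in F_3$, such that on this neighborhood
\[
D_ZA(Z,\lambda)\,\Vf(Z,\lambda)h=h+Q(Z,\lambda)\{A(Z,\lambda),h\}.
\]
Then for all $\lambda$ near $0$ there is a $Z$ near $0$ with $A(Z,\lambda)=0$.
\end{theorem}

The smooth functions on a closed ball which vanish to infinite order on its boundary form a tame space \cite[Part II, Section 1.3]{Ha}. Smooth nonlinear differential operators are smooth tame maps \cite[Part II, Section 2.2]{Ha}.

\end{document}
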